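# Size estimation for sparse matrix products below the fourth-root threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let two Boolean matrices have $n$ nonzero entries in total, and let their product have $z$. Amossen, Campagna and Pagh showed how to estimate $z$ within a factor $1\pm\varepsilon$ in time $O(n)$ when $\varepsilon>4z^{-1/4}$. We go below this threshold in three ways.

1. Unless $z$ is within a subpolynomial factor of $n^2$, time $O(n)$ suffices for $\varepsilon=z^{-1/4}2^{-(\log z)^{1/8}}$.
2. For $z\le n^{2-\Omega(1)}$ and $\varepsilon=z^{-1/4-\delta}$, we reduce the time from $O(nz^{2\delta})$ to $\tilde O(nz^{O(\delta^2\log^2(1/\delta))})$.
3. For dense square instances, almost linear time suffices for $\varepsilon=O(z^{-3/8})$.

## 1. Introduction

Let $A,B$ be Boolean matrices, given as lists of their $n$ nonzero entries. For an inner index $b$ put $A_b=\{a:A_{ab}=1\}$ and $B_b=\{c:B_{bc}=1\}$. The support of the product is
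$$Z=\bigcup_b A_b\times B_b .$$
We want to estimate $z=|Z|$, and we assume $z\ge2$.

We use the standard randomized word RAM with $\Theta(\log n)$-bit words. Logarithms are to base 2. An algorithm *$\varepsilon$-estimates $z$ in time $T$* if, with probability at least $2/3$, it halts within time $T$ and outputs $\hat z$ with $|\hat z-z|\le\varepsilon z$. It is given $\varepsilon$ but not $z$.

Since $\min(|A_b|,|B_b|)\le\sqrt z$, we have
$$\sum_b|A_b||B_b|\le n\sqrt z. \tag{1}$$
So enumeration and radix sorting compute $z$ exactly in time $O(n\sqrt z)$.

### Previous results

Cohen [6] gave an $O(n/\varepsilon^2)$-time algorithm for any fixed failure probability. The main theorem of Amossen, Campagna and Pagh [4] gives expected time $O(n)$ for $\varepsilon>4z^{-1/4}$. Their time analysis, with sampling rate $\Theta(1/(\varepsilon^2z))$ and (1), also gives
$$O\big(n+n/(\varepsilon^2\sqrt z)\big),\qquad\text{which is } O(nz^{2\delta})\text{ for }\varepsilon=z^{-1/4-\delta}. \tag{2}$$

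I know of no published improvement on this threshold or on (2). Woodruff and Zhang [16] reduce the dependence on $\varepsilon$ from $1/\varepsilon^2$ to $1/\varepsilon$ in a communication model, but time $n/\varepsilon$ would not beat (2) for $\varepsilon\ge z^{-1/2}$. Hu and Huang [9] study sampling and counting after linear preprocessing. Their cost of about $n/\sqrt z$ per sample leads again to (2).

Recent advances in matrix multiplication suggest a stronger benchmark. One can sample $\varepsilon^2z$ random diagonal blocks of the product and compute each by output-sensitive multiplication [1], using the new rectangular bounds [3, 15]. Charging each block its average input and output size gives $n^{1+o(1)}z^{4\delta/3}$ for small $\delta$. The excess exponent is still linear in $\delta$.

### New results

**Theorem 1 (linear time).** If $\varepsilon\ge z^{-1/4}\,2^{-(\log z)^{1/8}}$, then $z$ can be $\varepsilon$-estimated in time
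$$O\big(n+\sqrt z\,2^{(\log z)^{1/3}}\big).$$
This is $O(n)$ whenever $z\le n^2/8^{(\log n)^{1/3}}$.

The gain in accuracy over [4] exceeds every fixed power of $\log z$.

**Theorem 2 (polynomial speed-up).** For every $\eta>0$ there is a constant $C$ with the following property. For all $0<\delta\le1/4$, not necessarily constant, and all $\varepsilon\ge z^{-1/4-\delta}$, one can $\varepsilon$-estimate $z$ in time
$$O\Big((n+z^{1/2+\eta})\; z^{C\delta^2\log^2(1/\delta)}\,(\log z)^{C}\Big).$$

If $z\le n^{2-\Omega(1)}$, the first factor is $O(n)$ for a suitable $\eta$. Then, for every sufficiently small constant $\delta>0$, Theorem 2 beats both (2) and the stronger benchmark by a power of $z$. It also gives time $n(\log z)^{O(1)}$ for
$$\varepsilon=z^{-1/4}\,2^{-\sqrt{\log z/\log\log z}}.$$

**Theorem 3 (dense instances).** Let $A,B$ be $d\times d$, and fix $\eta>0$. In time $O(d^{2+\eta})$ one can compute $\hat z$ such that $|\hat z-z|\le d^{1/4}\sqrt z$ with probability at least $2/3$.

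When $n,z=\Theta(d^2)$, this is relative error $O(z^{-3/8})$ in almost linear time. At that accuracy, (2) gives $n^{5/4}$. Diagonal blocks with the rectangular bounds of [15] give $n^{33/32+o(1)}$.

**Scope.** The gain in Theorem 1 is subpolynomial. Whether linear time suffices at $\varepsilon=z^{-1/4-\Omega(1)}$ for general sparse inputs remains open. The hidden constants are very large, and I do not address the cache-oblivious bound of [4].

### Method and credit

Section 2 reduces estimation to a logarithmic number of exact counts on random submatrices. Their shapes range from "all rows, few columns" to "few rows, all columns". The counts are combined by the sparse-grid formula of Smolyak [14], as in multi-index Monte Carlo [7].

After a heavy/light split in the style of [5, 17], each count becomes a product of a large sparse matrix with a thin dense matrix. Section 3 computes such products at a very small cost per nonzero entry.

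That section follows a strategy of Alman and Vassilevska Williams [2]; see also [10, 11]. The strategy is to expand each inner product recursively into private and shared terms, and to tabulate the terms that are shared widely enough. Their algorithm is based on an identity of Schönhage [13]. For width $D$, their general theorem gives cost $D^{\theta}$ per entry, for any fixed $\theta>0$. We need the cost to be as low as $(\log D)^{O(1)}$. We obtain this from a different identity, built from Nisan–Wigderson designs [12] and the restriction of polynomials to lines. The simulation of Hopcroft, Paul and Valiant [8] removes the remaining overhead in Theorem 1.

Only two results are used without proof: Cohen's algorithm with constant $\varepsilon$, and, for Theorem 3 only, the rectangular multiplication bound stated in Section 6.

## 2. The estimator

Fix an integer $L\ge1$. Give every row and every column an independent random *level* in $\{0,\dots,L\}$, with $\Pr[\text{level}\ge i]=2^{-i}$. Let $I_i$ be the set of rows of level at least $i$, and $J_j$ the set of columns of level at least $j$. Put $z_{ij}=|Z\cap(I_i\times J_j)|$ and
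$$\hat z=2^L\sum_{i=0}^{L}z_{i,L-i}\;-\;2^{L+1}\sum_{i=1}^{L}z_{i,L+1-i}. \tag{3}$$
Call the $2L+1$ pairs $(i,j)$ occurring in (3) *level pairs*.

**Lemma 4.** For every set $Z$, we have $\mathbf E\hat z=z$ and $\operatorname{Var}\hat z\le L2^Lz$.

*Proof.* Fix $(a,c)\in Z$. Let $U_i=2^i\mathbf 1[a\in I_i]$ and $V_j=2^j\mathbf 1[c\in J_j]$. All these variables have mean 1, and $U_0=V_0=1$. The contribution of $(a,c)$ to (3) is
$$\sum_{i=0}^LU_iV_{L-i}-\sum_{i=0}^{L-1}U_{i+1}V_{L-i}=1+W_{ac},\qquad W_{ac}=\sum_{i=0}^{L-1}(U_{i+1}-U_i)(1-V_{L-i}).$$

Averaging $W_{ac}$ over the level of $a$ alone gives zero. So does averaging over the level of $c$ alone. Two distinct pairs differ in their row or their column, so the variables $W_{ac}$ have mean zero and are pairwise uncorrelated.

The sequence $(U_i)$ is a martingale. Its increments are therefore orthogonal, and $\mathbf E(U_{i+1}-U_i)^2=2^i$. Also $\mathbf E(1-V_j)^2=2^j-1$. Since the two levels are independent,
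$$\mathbf EW_{ac}^2=\sum_{i=0}^{L-1}2^i(2^{L-i}-1)\le L2^L.$$
Summing over $Z$ proves the lemma. ∎

## 3. Multiplying a sparse matrix by a thin matrix

In this section $q\ge16$ is a power of two, $\mathbb F$ is the field with $q$ elements, and $\rho=q^24^{-q}$. We write $X_a$ for row $a$ of $X$, and $\langle\cdot,\cdot\rangle$ for the sum of entrywise products.

### 3.1 An identity that halves the dimension

The next lemma replaces $G^2$ inner products by inner products of half the length. The price is a shared pool of only $\rho G^2$ scalar products, of which each inner product uses $q^2$.

**Lemma 5.** There are

- a power of two $G$ with $2^q\le G\le2^{O(q\log q)}$;
- a set $\Omega$ of size $\rho G^2$, and linear forms $\alpha_\sigma,\beta_\sigma$ on $\mathbb F^{G\times q^2}$ for $\sigma\in\Omega$;
- for each $(a,c)\in[G]^2$, a set $\Omega(a,c)\subseteq\Omega$ of size $q^2$ and linear maps $\varphi_{ac},\psi_{ac}:\mathbb F^{G\times q^2}\to\mathbb F^{q^2/2}$,

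such that for all $X,Y\in\mathbb F^{G\times q^2}$ and all $a,c$,
$$\langle X_a,Y_c\rangle=\sum_{\sigma\in\Omega(a,c)}\alpha_\sigma(X)\beta_\sigma(Y)+\langle\varphi_{ac}(X),\psi_{ac}(Y)\rangle. \tag{4}$$
All these objects can be constructed in time $G^{O(1)}$.

*Proof.* **A design.** Consider words of length $q-1$ over an alphabet of size $2^{12}$. The fraction of words that agree with a given word in at least $q/4$ positions is at most $2^q(2^{12})^{-q/4}=4^{-q}$. So we can greedily choose $4^q$ words, any two of which agree in fewer than $q/4$ positions.

View each word as a set of (position, letter) pairs, and put $\nu=2^{12}(q-1)$. We obtain sets $H_k\subseteq[\nu]$, indexed by $k=(k_1,k_2)\in[2^q]^2$, with
$$|H_k|=q-1,\qquad |H_k\cap H_{k'}|<q/4\quad(k\ne k').$$

**Lines.** Let $w_k\in\mathbb F^\nu$ be the indicator vector of $H_k$. The lines of direction $w_k$ partition $\mathbb F^\nu$. Number them $\ell_{k,x}$ for $x\in[q^{\nu-1}]$, and parametrize each as $\ell_{k,x}(t)=\ell_{k,x}(0)+tw_k$ for $t\in\mathbb F$.

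Writing $H_k=\{h_1,\dots,h_{q-1}\}$, define $f_k:\mathbb F^\nu\to\mathbb F^q$ by
$$f_k(v)=(1,\;v_{h_1},\;v_{h_1}v_{h_2},\;\dots,\;v_{h_1}\cdots v_{h_{q-1}})^{\mathsf T}.$$
Every line $\ell$ of direction $w_k$ has two properties.

- **(i)** The coordinates of $f_k(\ell(t))$ are monic polynomials in $t$ of degrees $0,\dots,q-1$. Hence the $q$ vectors $f_k(\ell(t))$, $t\in\mathbb F$, form a basis of $\mathbb F^q$.
- **(ii)** For $k'\ne k$, the coordinates of $f_{k'}(\ell(t))$ are polynomials in $t$ of degree at most $|H_k\cap H_{k'}|<q/4$.

**Encoding.** Put $G=2^qq^{\nu-1}$. Index the rows of $X$ by pairs $(k_1,x)$ and those of $Y$ by pairs $(k_2,y)$. Regard each row as a $q\times q$ matrix. For each $k=(k_1,k_2)$, define $\xi_k,\zeta_k:\mathbb F^\nu\to\mathbb F^q$ by requiring, for all $x$ and $y$,
$$X_{(k_1,x)}=\sum_{u\in\ell_{k,x}}f_k(u)\,\xi_k(u)^{\mathsf T},\qquad Y_{(k_2,y)}=\sum_{v\in\ell_{k,y}}\zeta_k(v)\,f_k(v)^{\mathsf T}. \tag{5}$$
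The lines partition $\mathbb F^\nu$, so by (i) these equations have unique solutions. The solutions are linear in $X$ and in $Y$, respectively.

Let $\Omega=\mathbb F^\nu\times\mathbb F^\nu$, which has size $q^{2\nu}=\rho G^2$. Define
$$\alpha_{(u,v)}(X)=\sum_k\langle\xi_k(u),f_k(v)\rangle,\qquad \beta_{(u,v)}(Y)=\sum_k\langle f_k(u),\zeta_k(v)\rangle.$$

**Decoding.** Fix $a=(k_1,x)$ and $c=(k_2,y)$. Put $k=(k_1,k_2)$ and $\Omega(a,c)=\ell_{k,x}\times\ell_{k,y}$. For $s,t\in\mathbb F$, let $\alpha_{st},\beta_{st}$ be the two forms at the point $(\ell_{k,x}(s),\ell_{k,y}(t))$. Let $\alpha^\circ_{st},\beta^\circ_{st}$ be their summands with this particular index $k$. By (5),
$$\langle X_a,Y_c\rangle=\sum_{s,t}\alpha^\circ_{st}\beta^\circ_{st}.$$
By (ii), there are linear forms $E_{s\mu}$ in $X$ and $E'_{t\mu}$ in $Y$ such that
$$\alpha_{st}-\alpha^\circ_{st}=\sum_{0\le\mu<q/4}E_{s\mu}t^\mu,\qquad \beta_{st}-\beta^\circ_{st}=\sum_{0\le\mu<q/4}E'_{t\mu}s^\mu .$$
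Substitute these into $\alpha^\circ\beta^\circ=\alpha\beta-(\alpha-\alpha^\circ)\beta-\alpha^\circ(\beta-\beta^\circ)$ and sum over $s,t$:
$$\langle X_a,Y_c\rangle=\sum_{s,t}\alpha_{st}\beta_{st}-\sum_{s,\mu}E_{s\mu}\Big(\sum_tt^\mu\beta_{st}\Big)-\sum_{t,\mu}\Big(\sum_ss^\mu\alpha^\circ_{st}\Big)E'_{t\mu}.$$
Each of the last two sums consists of $q^2/4$ products of a linear form in $X$ with a linear form in $Y$. Collecting these forms into $\varphi_{ac}$ and $\psi_{ac}$ gives (4).

The greedy search and the linear algebra take time $G^{O(1)}$. ∎

### 3.2 Recursion

For an integer $m\ge1$ put
$$D=2^m,\qquad M=G^m,\qquad p=\lceil3m/q\rceil,\qquad Q=q^{3p}. \tag{6}$$
Note that $1\le p\le m$, $D\le M$ and $Q\le M$.

**Lemma 6.** In time $M^{O(1)}$ one can construct

- a set of *terms* $\tau$, each labelled *tabulated* or *direct*;
- linear maps $\Phi_\tau,\Psi_\tau:\mathbb F^{M\times D}\to\mathbb F^{d_\tau}$ for each term;
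- a set $P(a,c)$ of terms for each $(a,c)\in[M]^2$,

with the following properties.

- **(a)** $\langle X_a,Y_c\rangle=\sum_{\tau\in P(a,c)}\langle\Phi_\tau(X),\Psi_\tau(Y)\rangle$ for all $X,Y\in\mathbb F^{M\times D}$.
- **(b)** The sum of $d_\tau$ over all tabulated terms is at most $M^2/D$.
- **(c)** In each $P(a,c)$, the number of tabulated terms plus the sum of $d_\tau$ over the direct terms is at most $Q$.

*Proof.* We build a tree. A node at depth $t$ holds two matrices of size $G^{m-t}\times q^22^{m-t}$. The left matrix depends linearly on $X$, and the right matrix on $Y$. The root holds $X$ and $Y$, padded with zero columns.

To expand a node at depth $t<m$, write its row indices as $(a_1,a')\in[G]\times[G^{m-t-1}]$. Cut its columns into $2^{m-t}$ groups of size $q^2$. Fixing $a'$ and a group selects a $G\times q^2$ submatrix, to which the maps of Lemma 5 apply. The node has two kinds of children.

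- There is a *shared* child for each $\sigma\in\Omega$. Row $a'$ of its left matrix lists the values of $\alpha_\sigma$ on these submatrices, one per group. It is padded with zeros to length $q^22^{m-t-1}$.
- There is a *private* child for each $(a_1,c_1)\in[G]^2$. Row $a'$ of its left matrix concatenates the values of $\varphi_{a_1c_1}$ on these submatrices. It has length $q^22^{m-t-1}$.

The right matrices are defined in the same way from $\beta_\sigma$ and $\psi_{a_1c_1}$.

Sum (4) over the groups. This shows that the inner product of left row $(a_1,a')$ and right row $(c_1,c')$ is the sum of the inner products of rows $a'$ and $c'$ in $q^2$ shared children and one private child.

Stop expanding as soon as the path from the root contains $p$ shared children, and call such a leaf tabulated. Otherwise stop at depth $m$, and call the leaf direct. A *term* is a leaf together with one left row and one right row. It inherits the label of the leaf, and $\Phi_\tau(X),\Psi_\tau(Y)$ are these two rows. Expanding $\langle X_a,Y_c\rangle$ down to the leaves defines $P(a,c)$ and proves (a). The tree and all its maps can be computed in time $M^{O(1)}$.

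For (b), a node has $G^2$ private children and $\rho G^2$ shared children. So there are at most $2^t\rho^pG^{2t}$ tabulated leaves at depth $t$. Each has $G^{2(m-t)}$ terms of length $q^22^{m-t}$. Summing over $1\le t\le m$ gives at most
$$m2^mq^2\rho^pM^2\le4^m(q^44^{-q})^pM^2\le4^m2^{-qp}M^2\le M^2/D.$$
Here we used $q^4\le2^q$ for $q\ge16$, and $qp\ge3m$.

For (c), a term of $P(a,c)$ is determined by the depths of its shared steps and by one of $q^2$ choices at each of them. So $P(a,c)$ has at most $\binom mpq^{2p}$ tabulated terms. For each $i<p$ it has at most $\binom miq^{2i}$ direct terms with $i$ shared steps, each of length $q^2$. The quantity in (c) is therefore at most
$$q^{2p}\sum_{i\le p}\binom mi\le q^{2p}(em/p)^p\le q^{3p},$$
because $m/p\le q/3$. ∎

### 3.3 The multiplication algorithm

**Proposition 7.** For all $m,q$ as above there is an integer $N$ with
$$D^2\le N\le2^{O(mq\log q)}$$
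such that the following holds. Let $S\in\mathbb F_2^{r\times K}$ be given as a list of its $s$ nonzero entries, and let $Y\in\mathbb F_2^{K\times D}$. Suppose $r,K,N\le n^{O(1)}$. After a one-time preprocessing of cost $O(n)$, the product $SY$ can be computed in time
$$O\Big(\gamma\cdot\Big(s+\frac{(r+N)(K+N)}{D}\Big)\Big),\qquad\text{where}\quad \gamma=1+\frac{Q\log^2N}{\log n}. \tag{7}$$

*Proof.* We compute in the extension $\mathbb F$ of $\mathbb F_2$.

**A formula for square blocks.** First let $S$ be $N\times N$, where $N$ is a power of $M$. Cut $S$ into $M\times M$ tiles $S^{xy}$, and $Y$ into $M\times D$ strips $Y^y$. Define
$$w_\tau^{xy}=\sum_{(a,c):\ \tau\in P(a,c)}S^{xy}_{ac}.$$
By Lemma 6(a), every $X\in\mathbb F^{M\times D}$ satisfies
$$\langle X,S^{xy}Y^y\rangle=\sum_{a,c}S^{xy}_{ac}\langle X_a,Y^y_c\rangle=\sum_\tau w^{xy}_\tau\langle\Phi_\tau(X),\Psi_\tau(Y^y)\rangle.$$
Since $X$ is arbitrary, strip $x$ of the product is
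$$(SY)^x=\sum_\tau\Phi_\tau^{\mathsf T}\Big(\sum_yw_\tau^{xy}\,\Psi_\tau(Y^y)\Big). \tag{8}$$

**Evaluation by sorting and scanning.** We evaluate (8) on one fixed multitape Turing machine, which receives $m,q,N$ as part of its input. It works with lists of records of $O(\log N)$ bits.

1. Construct the objects of Lemma 6. For each strip $Y^y$, compute all vectors $\Psi_\tau(Y^y)$. Write coordinate $\mu$ of each as a record with key $(y,\tau,\mu)$, and sort these records.
2. Sort the nonzero entries of $S$ by their position $(a,c)$ within their tile, and scan them together with the lists $P(a,c)$. For an entry in tile $(x,y)$, write a record $(x,y,\tau)$ for each $\tau\in P(a,c)$. By Lemma 6(c) there are at most $Qs$ records. Sort them and combine equal records to obtain all nonzero $w_\tau^{xy}$.
3. Replace each nonzero $w^{xy}_\tau$ by $d_\tau$ records, with keys $(y,\tau,\mu)$, that carry $x$ and $w^{xy}_\tau$. Direct terms give at most $Qs$ records, by Lemma 6(c). Tabulated terms give at most $(N/M)^2M^2/D=N^2/D$ records, by Lemma 6(b). Sort these records, merge them with the list from step 1, and multiply. Then sort by $(x,\tau,\mu)$ and add. This gives the inner sums in (8).
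4. For each $x$, apply the maps $\Phi_\tau^{\mathsf T}$ and add the results.

Steps 1 and 4 handle one strip at a time and involve $NM^{O(1)}$ records and operations. Every list has length $N^{O(1)}$, so merge sort costs $O(\log^2N)$ machine steps per record. This also covers the field arithmetic. The total number of steps is
$$O\big((Qs+N^2/D+NM^{C_0})\log^2N\big)$$
for an absolute integer constant $C_0$.

Set $N=M^{C_0+2}$. Then $D^2\le N\le2^{O(mq\log q)}$, and the number of steps is $O((Qs+N^2/D)\log^2N)$.

**Simulation on the RAM.** As in [8], $T$ steps of a fixed multitape machine can be simulated in time $O(1+T/\log n)$. Here is the argument. Store each tape in chunks of $\lceil\theta\log n\rceil$ cells, for a small constant $\theta>0$. During that many steps, each head stays within its current chunk and the two adjacent chunks. The effect of these steps is therefore determined by the state, the head offsets, and three chunks per tape.

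For small enough $\theta$ there are $O(\sqrt n)$ such configurations, and we tabulate their effects once, in time $O(n)$. One lookup then performs $\Theta(\log n)$ steps. Blank chunks are initialized when first needed. Similar tables convert each input or output item to or from tape format in constant time.

**General dimensions.** Pad $S$ with zeros and cut it into at most $(r+N)(K+N)/N^2$ blocks of size $N\times N$. Distribute its nonzero entries among the blocks by bucket sort.

For a block with $s'$ nonzero entries, preparing the input and accumulating the output cost $O(s'+ND)=O(s'+N^2/D)$. The simulation costs $O(\gamma(s'+N^2/D))$. Summing over the blocks proves (7). ∎

## 4. The estimation algorithm

Rename all indices to lie in $[n]$ by radix sort. Run Cohen's algorithm [6] with error $1/3$, multiply its output by $3/2$, and round up to a power of two. In time $O(n)$ this gives $\bar z=2^h$ such that, with probability at least $0.95$,
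$$z\le\bar z\le4z. \tag{9}$$
From now on we assume (9). In particular $h=O(\log n)$.

If $h$ is below a sufficiently large constant, we compute $z$ exactly in time $O(n\sqrt z)=O(n)$. So assume that $h$ is large. Put
$$\lambda=\max\Big\{1,\frac1{\varepsilon^2\sqrt{\bar z}}\Big\},\qquad\Lambda=200h^2\lambda.$$

**Proposition 8.** Suppose $m,q$ are chosen so that
$$D\ge\Lambda^3\qquad\text{and}\qquad N\le\bar z^{1/4}. \tag{10}$$
Then in expected time $O(\gamma\,(n+N\sqrt z))$ one can compute a number that is within $\varepsilon z$ of $z$ with probability at least $0.95$.

*Proof.* Put $\Delta=\sqrt{\bar z}/\Lambda$ and $L=\lfloor\log(2h\Delta)\rfloor$. By (10) we have $\Lambda\le\bar z^{1/4}$, so $\Delta\ge1$. Moreover,
$$h\Delta\le2^L\le\frac{\sqrt{\bar z}}{100h\lambda}. \tag{11}$$
Thus $1\le L\le h/2$, and there are at most $2h$ level pairs. Each value of $i$, and each value of $j$, occurs in at most two of them.

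We output the estimator (3). By Lemma 4, (9) and (11),
$$\operatorname{Var}\hat z\le\frac{z\sqrt{\bar z}}{100\lambda}\le\frac{\varepsilon^2z\bar z}{100}\le\frac{\varepsilon^2z^2}{25}.$$
By Chebyshev's inequality, $|\hat z-z|>\varepsilon z$ has probability at most $0.04$. It remains to compute the numbers $z_{ij}$.

**Preparation.** Call an inner index $b$ *light* if $\min(|A_b|,|B_b|)\le\Delta$, and *heavy* otherwise. Call a row or column heavy if it lies in $A_b$ or $B_b$, respectively, for some heavy $b$.

A heavy row or column contains more than $\Delta$ elements of $Z$. So there are at most $R:=\bar z/\Delta=\Lambda\sqrt{\bar z}$ heavy rows, and at most $R$ heavy columns. The number $K$ of heavy inner indices is at most $n/\Delta$. Hence
$$RK\le n\Lambda^2,\qquad R\,2^{-L}\le\Lambda^2/h. \tag{12}$$

Draw the levels. By counting sort, order the nonzero entries of $A$ by decreasing row level, and those of $B$ by decreasing column level. Order each list $B_b$, the heavy rows and the heavy columns in the same way. All of this takes expected time $O(n)$.

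Every sampled set is now a prefix of its list. For a level pair $(i,j)$, scanning the sampled entries of $A$ and $B$ takes expected time $O(1+n2^{-i}+n2^{-j})$. This sums to $O(n)$ over all level pairs.

For each level pair we list $Z\cap(I_i\times J_j)$, allowing repetitions. We call $b$ a *witness* of $(a,c)$ if $(a,c)\in A_b\times B_b$.

**Pairs with a light witness.** For each entry $(a,b)$ of $A$ with $a\in I_i$ and $b$ light, list $(a,c)$ for all $c$ in the prefix $B_b\cap J_j$. By (11), the expected number of pairs listed is
$$2^{-i-j}\sum_{b\text{ light}}|A_b||B_b|\le2^{-L}\Delta n\le n/h.$$
Over all level pairs this is $O(n)$.

**Pairs with a heavy witness.** Suppose $i\le j$. The case $i>j$ is handled symmetrically, using $B^{\mathsf T}A^{\mathsf T}$.

Let $S$ be the submatrix of $A$ on the heavy rows in $I_i$ and the heavy inner indices, viewed over $\mathbb F_2$. It has $r$ rows and $s$ nonzero entries, where
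$$\mathbf Er\le R2^{-i},\qquad\mathbf Es\le n2^{-i}.$$

Form a matrix $Y$ with one row for each heavy $b$, and $2h$ columns for each heavy $c\in J_j$. In each column belonging to $c$, entry $b$ is an independent uniform bit if $B_{bc}=1$, and zero otherwise. List $(a,c)$ if one of the $2h$ corresponding entries of $SY$ is nonzero.

If $(a,c)$ has no heavy witness, these entries are all zero. Otherwise they are independent uniform bits. So the probability of missing any pair, at any level pair, is at most $2h\cdot z\cdot2^{-2h}\le0.01$.

To compute $SY$, split the columns of $Y$ into $g$ groups of size $D$, padding the last group. Apply Proposition 7 to each group. Writing a group and reading its product cost $O((r+K)D)$, which is within (7) because $N\ge D^2$.

Since $j\ge L-i$, (10) and (12) give
$$\mathbf Eg\le1+\frac{2hR2^{-j}}D\le1+\frac{2\Lambda^22^i}{D}\le1+\frac{2^i}h.$$
Since $i\le(L+1)/2$, we have $2^i\le\sqrt2\,\bar z^{1/4}$, and so $R2^{-i}\ge\bar z^{1/4}\ge N$.

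The variable $g$ depends only on the column levels, while $r$ and $s$ depend only on the row levels. The expected cost for this level pair is therefore
$$O\Big(\gamma\Big(1+\frac{2^i}h\Big)2^{-i}\Big(n+\frac{R(K+N)}D\Big)\Big)=O\Big(\gamma\Big(2^{-i}+\frac1h\Big)\big(n+N\sqrt{\bar z}\big)\Big).$$
Here we used $RK/D\le n$ and $R/D\le\sqrt{\bar z}$. The factors $2^{-i}+1/h$ sum to $O(1)$ over the level pairs.

**Counting.** Radix-sort all listed tuples $(i,j,a,c)$ together and remove duplicates. This takes time linear in $n$ plus the number of tuples, and that number is bounded by the time already spent. We obtain every $z_{ij}$, and hence $\hat z$. ∎

By Markov's inequality, the running time exceeds ten times its expectation with probability at most $0.1$. Including the possible failure of (9), the total failure probability is at most $0.05+0.05+0.1<1/3$. To prove Theorems 1 and 2, it now suffices to choose $m$ and $q$.

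## 5. Choosing the parameters

### Proof of Theorem 1

The hypothesis on $\varepsilon$ and (9) give $\lambda\le2^{2h^{1/8}}$, so $\log\Lambda=O(h^{1/8})$.

Let $q$ be the largest power of two not exceeding $h^{2/15}$, and let $m=\lfloor q/3\rfloor$. Since $2/15>1/8$, we have $D=2^m\ge\Lambda^3$ for large $h$. Also
$$\log N=O(q^2\log q)=O(h^{4/15}\log h).$$
For large $h$ this is at most $(\log z)^{1/3}$, which is at most $h/4$. So (10) holds.

In (6) we have $p=1$ and $Q=q^3$. Hence
$$Q\log^2N=O(q^7\log^2q)=O(h^{14/15}\log^2h)=O(\log n),$$
and so $\gamma=O(1)$. Proposition 8 gives time $O(n+\sqrt z\,2^{(\log z)^{1/3}})$.

Finally, suppose $z\le n^2/8^{(\log n)^{1/3}}$. Then $\sqrt z\le n\,2^{-\frac32(\log n)^{1/3}}$, while $(\log z)^{1/3}\le2^{1/3}(\log n)^{1/3}$. Since $2^{1/3}<3/2$, the time is $O(n)$. ∎

In this last range, stopping the algorithm after $O(n)$ steps makes the time bound hold in the worst case.

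### Proof of Theorem 2

We may assume $\eta\le1/4$. All constants in this proof, including the lower bound on $h$, may depend on $\eta$.

Let $F(x)=x^2\log^2(1/x)$, which is increasing on $(0,1/4]$. Define
$$\delta'=\max\Big\{\frac{\log\lambda}{2h},\ \frac1{\sqrt{h\log h}}\Big\}.$$
Since $\lambda\le z^{2\delta}$, the first entry is at most $\delta$. At the second entry, the value of $F$ is at most $(\log h)/h$. Therefore
$$hF(\delta')\le hF(\delta)+\log h. \tag{13}$$

Let $C_1\ge1$ be an absolute constant with $\log N\le C_1mq\log q$, and put $\theta=\eta/(8C_1)$. Choose $\delta_0\in(0,1/4]$ so that $\theta/(x\log(1/x))\ge16$ for all $0<x\le\delta_0$.

Suppose first that $\delta'>\delta_0$. For large $h$ this forces $\delta>\delta_0$. We compute $z$ exactly in time $O(n\sqrt z)$, which meets the claimed bound when $C\ge1/(2F(\delta_0))$.

Now suppose $\delta'\le\delta_0$. Let $m=\lceil7\delta'h\rceil\le8\delta'h$, and let $q$ be the largest power of two not exceeding $\theta/(\delta'\log(1/\delta'))$. Then $16\le q\le1/\delta'\le h$.

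Since $\delta'h\ge\sqrt{h/\log h}$, for large $h$ we have
$$3\log\Lambda=3\log(200h^2)+3\log\lambda\le\delta'h+6\delta'h\le m.$$
Also
$$\log N\le C_1\cdot8\delta'h\cdot\theta/\delta'=\eta h.$$
Thus (10) holds, and $N=O(z^\eta)$. Finally,
$$\log Q=3\lceil3m/q\rceil\log q\le\frac{9m\log q}q+3\log q=O\big(hF(\delta')+\log h\big).$$
By (13) and (9),
$$\gamma\le1+Qh^2=O\big(z^{CF(\delta)}(\log z)^C\big)$$
for a suitable $C$. Proposition 8 completes the proof. ∎

## 6. Dense instances: proof of Theorem 3

Write $\langle a,b,c\rangle$ for the multiplication of an $a\times b$ matrix by a $b\times c$ matrix. We use the following theorem, proved by Uznański [15] in characteristic zero and by Amanov, van den Berg and Zuiddam [3] over every field.

> The dual exponent of matrix multiplication is at least $1/2$. That is, $\langle\kappa^2,\kappa,\kappa^2\rangle$ has bilinear rank $\kappa^{4+o(1)}$ as $\kappa\to\infty$.

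Rank is invariant under permuting the three dimensions. So we can fix a constant $\kappa=2^u$ such that both $\langle\kappa,\kappa^2,\kappa^2\rangle$ and $\langle\kappa^2,\kappa^2,\kappa\rangle$ have rank at most $\kappa^{4+\eta}$ over $\mathbb F_2$.

Assume $d$ is large, and let $L$ be the largest integer with $L2^L\le\sqrt d/25$. Then $2^L=\Omega(\sqrt d/\log d)$. By Lemma 4 and Chebyshev's inequality, the estimator (3) has error at most $d^{1/4}\sqrt z$ with probability at least $24/25$.

Chebyshev's inequality also gives $\Pr[|I_i|>2d/2^i]\le2^i/d$, and likewise for $J_j$. These probabilities sum to $o(1)$, and we abort if any of these events occurs.

Fix a level pair $(i,j)$ and put $d'=4^{i+j}$. Then $\Omega(d/\log^2d)\le d'\le d$. Computing $z_{ij}$ requires a Boolean product of shape at most $\langle2d/2^i,\,d,\,2d/2^j\rangle$.

As in Section 4, replace the ones of $B$ by independent random bits, and repeat $\lceil3\log d\rceil$ times. This reduces the task to products over $\mathbb F_2$, with total failure probability $o(1)$ over all level pairs. Each of these products splits into $O(\log^6d)$ products of shape
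$$\langle d'/2^i,\ d',\ d'/2^j\rangle=\langle2^i\cdot4^j,\ \ 4^i\cdot4^j,\ \ 4^i\cdot2^j\rangle.$$

To compute a product of this shape, pad it by constant factors. Apply the algorithm for $\langle\kappa,\kappa^2,\kappa^2\rangle$ recursively for $\lceil i/u\rceil$ rounds, and then the algorithm for $\langle\kappa^2,\kappa^2,\kappa\rangle$ for $\lceil j/u\rceil$ rounds.

Let $T\le(i+j)/u+2$ be the total number of rounds. At depth $t$ there are at most $\kappa^{(4+\eta)t}$ subproblems, whose matrices have at most $\kappa^{4(T-t)}$ entries each. The total work is
$$O\big(\kappa^{(4+\eta)T}\big)=O\big(2^{(4+\eta)(i+j)}\big)=O\big(d^{2+\eta/2}\big).$$
There are only $(\log d)^{O(1)}$ such products in all, so the running time is $O(d^{2+\eta})$. ∎
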